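\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\bz}{\mathbf z}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\TT}{\mathsf T}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\begin{center}
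{\Large\bf Absolute determinants of Gaussian block matrices\\ and the mean number of critical points}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent{\bf Abstract.} We find, up to a factor $1+o(1)$, all positive moments of $|\det H|$ in the bulk of the spectrum for real symmetric Gaussian matrices $H$ made of a fixed number of large blocks. A mean, a variance profile and correlations between the blocks are allowed. We deduce asymptotic formulas, with explicit constants, for the mean number of real singular vector tuples of a Gaussian tensor and for the mean number of equilibria of the elastic manifold.

\section{Introduction}

The subject of this paper is the large $N$ behaviour of
\begin{equation}\label{avg}
\E|\det H|^s,\qquad H=A+W,\qquad s>0,
\end{equation}
for real symmetric Gaussian $N\times N$ matrices with the following block structure. Let $\cA$ be a fixed finite-dimensional real algebra with involution. For each $N$ under consideration it is realized as an algebra of real $N\times N$ matrices containing the identity, the involution being transposition. Put $\tau=N^{-1}\Tr$, and let $\cE$ be the orthogonal projection of $\C^{N\times N}$ onto the complexification $\cA_\C$. We assume that $A=A^T\in\cA$ and that $W=W^T$ is centered Gaussian with
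\begin{equation}\label{cov}
\E\,(x^TWx)(y^TWy)=2\,x^T\cS[\cE(xy^T)]\,y,\qquad x,y\in\R^N.
\end{equation}
Here $\cS$ is a linear operator on $\cA$, self-adjoint for $\tau(X^TY)$, whose extension to $\cA_\C$ preserves positive semidefiniteness. We call $(\tau|_\cA,A,\cS)$ the {\it data} of $H$. They belong to a finite-dimensional space which does not depend on $N$.

The choice $\cA=\R$, $A=0$, $\cS=1$ is the Gaussian Orthogonal Ensemble (GOE). If $\cA$ consists of diagonal matrices constant on blocks, we get independent entries with a block variance profile. The Kronecker matrices $a_0\otimes I+\sum a_j\otimes X_j$, with real symmetric $a_j$ and independent GOE matrices $X_j$, correspond to $\cS[b\otimes I]=\sum a_jba_j\otimes I$.

By the Kac--Rice formula, the case $s=1$ of (\ref{avg}) counts critical points of random functions. When the Hessian is a shifted GOE matrix, the average reduces exactly to the GOE density of states (Fyodorov \cite{F1}; see also \cite{ABC}). This reduction is lost for functions of several coupled vectors. Two basic counting problems were brought to the form (\ref{avg}) for block matrices: that for the elastic manifold by Fyodorov \cite{F2} and Fyodorov and Le Doussal \cite{FLD}, and that for rank-one approximations of tensors by Draisma and Horobe\c t \cite{DH}.

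For the Gaussian Unitary Ensemble, the asymptotics of (\ref{avg}) for noninteger exponents, including the constant, are due to Krasovsky \cite{Kr}. Such Fisher--Hartwig formulas have been extended to other invariant ensembles \cite{BWW,Ch} and to the circular $\beta$-ensemble \cite{CMNN}. All these models have an explicit eigenvalue density. For block matrices, integer powers of determinants are accessible by supersymmetry (see, e.g., \cite{Sh}), but $|\det H|$ is not a polynomial. The best result we know for it is that of Ben Arous, Bourgade and McKenna \cite{BBM1}, who determined $\E|\det H|$ up to a factor $e^{o(N)}$ for wide classes of matrices. The counts of critical points in \cite{BBM2,DM,HS} are on the same exponential scale.

To state our result, let $M(z)\in\cA_\C$, $\im z>0$, be the solution with positive definite imaginary part of the Dyson equation
\begin{equation}\label{dyson}
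M(z)^{-1}=A-z-\cS[M(z)].
\end{equation}
Suppose that $M=R+iJ=\lim_{\eta\downarrow0}M(i\eta)$ exists; $R$ and $J$ are real symmetric. Define operators on $\cA_\C$ by
\[
\cB[X]=X-M\cS[X]M,\qquad \cB_*[X]=X-M\cS[X]\overline M.
\]
The imaginary part of (\ref{dyson}) says that $\cB_*[J]=0$. We call the data {\it admissible} if $\tau(J\cS[J])>0$, $\cB$ is invertible and $\ker\cB_*=\C J$. We call them {\it regular} if, in addition, $J$ is positive definite. Regularity expresses that $0$ is a nondegenerate point of the bulk of the spectrum. Other points are reached by shifting $A$.

Let $\cB_{\rm s}$ and $\cB_{\rm a}$ be the restrictions of $\cB$ to symmetric and antisymmetric elements. Let $\det'$ denote the modulus of the product of the nonzero eigenvalues. Set
\begin{gather}
\ell=\tfrac12\tau(M\cS[M])-N^{-1}\ln\det M,\label{ell}\\
\cZ=\left(\frac{\Tr(J\cS[J])}{|\det\cB|\,\det'\cB_*}\right)^{s^2/2}
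\left|\frac{\det\cB_{\rm s}}{\det\cB_{\rm a}}\right|^{s/2}e^{sN\re\ell}.\label{cZ}
\end{gather}

\begin{theorem}\label{T1}
Fix $s>0$. Suppose that the data of $H$ converge to regular data as $N\to\infty$. Then they are regular for large $N$, and
\begin{equation}\label{main}
\E|\det H|^s=C(s)\,\cZ\,(1+o(1)),\qquad
C(s)=(2\pi)^{s/2}\,\Gamma\Big(\frac{s+1}2\Big)\frac{G_{\rm B}(1/2)}{G_{\rm B}(s+3/2)},
\end{equation}
where $\cZ$ is computed from the data at the given $N$, and $G_{\rm B}$ is the Barnes function.
\end{theorem}

Since the sequence of data is arbitrary, (\ref{main}) is uniform on compact sets of regular data. For $s=1$ it reads
\begin{equation}\label{s1}
\E|\det H|\sim\left(\frac{8\Tr(J\cS[J])}{\pi\det'\cB_*}\right)^{1/2}\frac{e^{N\re\ell}}{|\det\cB_{\rm a}|}.
\end{equation}

Consider now a tensor in $\R^{n_1+1}\otimes\dots\otimes\R^{n_d+1}$, $d\ge3$, with independent standard Gaussian entries. Let $\mathcal N_{\rm ten}$ be the mean number of its critical rank-one approximations, that is, of its real singular vector tuples. Assume that $n_1\ge\dots\ge n_d$, put $N=\sum n_a$, and let $\nu>0$ be the unique solution of
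\begin{equation}\label{nu}
\sum_{a=1}^dq_a=1,\qquad q_a=\frac12\Big(1-\sqrt{\max(0,1-4n_a/\nu)}\Big).
\end{equation}

\begin{theorem}\label{T2}
Fix $d\ge3$. Let $N\to\infty$ so that each $n_a/N$ has a positive limit and $\lim4n_1/\nu\ne1$. Then
\[
\mathcal N_{\rm ten}\sim\Big(\frac{8\nu\chi}{\pi}\Big)^{1/2}\prod_{a=1}^d
\Big(\frac{1-q_a}2\Big)^{1/2}\Big(\frac{1-q_a}{q_a}\Big)^{n_a/2},
\]
where, with $\beta=\frac12+\sum_{a\ge2}q_a/(1-2q_a)$,
\[
\chi=1+\sum_{a=1}^d\frac{q_a}{1-2q_a}\quad\text{if }4n_1<\nu,\qquad
\chi=4\beta+\frac{\nu}{\beta(4n_1-\nu)}\quad\text{if }4n_1>\nu.
\]
\end{theorem}

In particular, for the format $n\times\dots\times n$,
\[
\mathcal N_{\rm ten}\sim\frac{4d}{(2d)^{d/2}}\sqrt{\frac n{\pi(d-2)}}\;(d-1)^{dn/2}.
\]

The elastic manifold is the random function $\frac12\sum K_{ij}\,\phi_i\cdot\phi_j+\sum V_j(\phi_j)$ of $\phi_1,\dots,\phi_L\in\R^n$. Here $K=\mu_0-t_0\Delta$ with $\mu_0,t_0>0$, and $\Delta$ is the Laplacian of a discrete torus with $L$ sites. The $V_j$ are independent smooth centered Gaussian fields with covariance $n\mathsf B(|\phi-\phi'|^2/2n)$, normalized by $\mathsf B''(0)=1$. Let $\mathcal N_{\rm el}$ be the mean number of critical points. It grows exponentially in $n$ exactly when $\mu_0$ is below the Larkin mass, that is, when $\Tr K^{-2}>L$ \cite{FLD,BBM2}.

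\begin{theorem}\label{T3}
Fix $K$ with $\Tr K^{-2}>L$, and define $y>0$ by $\Tr(K^2+y^2)^{-1}=L$. Let $T$ and $T_*$ be the $L\times L$ matrices whose entries are the squares and the squared moduli of the entries of $(K-iy)^{-1}$. Then, as $n\to\infty$,
\[
\mathcal N_{\rm el}\sim\left(\frac{8nLy^2\,|\det(1-T)|^2}{\pi\det'(1-T_*)\det(1-\re T)}\right)^{1/2}
\Big(e^{-Ly^2}\det(1+y^2K^{-2})\Big)^{n/2}.
\]
\end{theorem}

The exponential rate here was predicted in \cite{FLD} and proved in \cite{BBM2}. We do not treat spectral edges or the threshold case of Theorem \ref{T2}.

As in \cite{Kr}, the constant in Theorem \ref{T1} is obtained by integrating an exact differential identity from an explicitly solvable case. Our parameter is the ensemble itself, which we deform into the GOE. The identity (Section 3) is written in terms of replicas. The underlying picture, a manifold of saddle points in the space of overlap matrices, comes from physics \cite{SW,KM}. We use only relations that are polynomial in the number of replicas, so they hold when this number equals $-2s$. In Section 4 we show that the identity reduces to a heat equation in the spectral parameter on the scale $1/N$. This requires a weak form of eigenstate thermalization (cf.\ \cite{CES,RE}), which we prove. The determinants in (\ref{cZ}) appear there as a Hessian; the operators $\cB$ and $\cB_*$ are familiar from the stability theory of (\ref{dyson}) and from central limit theorems \cite{AEK,KN}. The heat equation is solved in Section 5, and Theorems \ref{T2} and \ref{T3} are proved in Section 6.

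\section{Dyson equation for $M(z)$}

We use the theorem of Helton, Rashidi Far and Speicher \cite{HRS}: if $z$ in (\ref{dyson}) is any element of $\cA_\C$ with positive definite imaginary part, there is exactly one solution with positive definite imaginary part. It is holomorphic in $z$, and $\|M(z)\|\le1/\im z$ for scalar $z$.

From now on $z$ is a scalar. By uniqueness, $M(z)^T=M(z)$. Differentiation of (\ref{dyson}) in all directions of $\cA_\C$ shows that $\cB_z[X]=X-M(z)\cS[X]M(z)$ is onto, hence invertible. If $\ell(z)$ is given by (\ref{ell}) with $M(z)$ in place of $M$, then $\ell'(z)=-\tau(M(z))$. Thus
\begin{equation}\label{pot}
\re\ell(z)=\int\ln|t-z|\,\rho(dt),
\end{equation}
where $\rho$ is the compactly supported probability measure with Stieltjes transform $\tau(M(z))$.

The implicit function theorem and uniqueness give the following criterion.
\begin{itemize}
\item[(R)] Suppose that a symmetric $M$ with $J>0$ solves (\ref{dyson}) at $z=0$, that $\cB$ is invertible and that $\ker\cB_*=\C J$. Then these data and all nearby data are regular, and $M$ depends analytically on them.
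\end{itemize}
(Here $\tau(J\cS[J])=\tau(JM^{-1}J\overline M^{-1})>0$ automatically.)

For admissible data, the functional $X\mapsto\tau(\cS[J]X)$ vanishes on the range of $\cB_*$ but not at $J$. So $0$ is a simple eigenvalue of $\cB_*$. The product of the other eigenvalues is real, because $\cB_*$ commutes with $X\mapsto X^*$.

All estimates below are uniform when $(\tau,A,\cS,M)$ ranges over a compact set of admissible data. On such a set, $M(z)$ extends holomorphically to a fixed disc around $0$. Hence $M(z)$ and $\cB_z^{-1}$ are bounded for $|\re z|\le c$, $\im z>0$. The letters $c,C$ denote positive constants, $|X|=\tau(X^*X)^{1/2}$ on $\cA_\C$, and $\|\cdot\|_2$ is the Hilbert--Schmidt norm. Put
\[
G(z)=(H-z)^{-1},\qquad g(z)=\cE(G(z)),\qquad Z(z)=\E|\det(H-z)|^s.
\]
Let $\PP_z$ and $\E_z$ refer to the law of $H$ reweighted by $|\det(H-z)|^s/Z(z)$. We allow $s=0$. The next lemma is a local law under this measure, proved by a moment recursion in the spirit of \cite{BMP}.

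\begin{lemma}\label{L1}
There is $K_0$ such that, for $z=E+i\eta$, $|E|\le c$, $\eta\ge K_0/N$, and all $r\ge1$,
\[
\E_z|g(z)-M(z)|^r\le C_r(N\eta)^{-r}.
\]
\end{lemma}

\begin{proof}
Let $B_\mu$ be an orthonormal basis of $\cA$ with $\cS[B_\mu]=\sigma_\mu B_\mu$. By (\ref{cov}),
\begin{equation}\label{cov2}
\E W_{ij}W_{kl}=\frac1N\sum_\mu\sigma_\mu\big((B_\mu)_{ik}(B_\mu)_{jl}+(B_\mu)_{il}(B_\mu)_{jk}\big).
\end{equation}
Hence, for deterministic $X$ and $X'$,
\begin{gather*}
\E\,WXW=\cS[\cE X]+N^{-1}\sum\sigma_\mu B_\mu X^TB_\mu,\\
|\E\Tr(WX)\Tr(WX')|\le CN^{-1}\|X\|_2\|X'\|_2.
\end{gather*}
Take $z'=E+iy$ with $y\ge\eta$. In this paragraph $G,g,M$ are evaluated at $z'$. Put $X=X(y)=g-M$ and
\[
F=M\big((A-z'-\cS[g])g-1\big)=\cB_{z'}[X]-M\cS[X]X.
\]
As $(H-z')G=1$, we also have $F=-M\cE(WG)-M\cS[g]g$. Let $\psi$ be smooth and supported in $|X|\le1$, and integrate by parts in $W$ in $\E_z[F\psi(X)]$. The derivative of $G$ cancels $M\cS[g]g$ up to $O(N^{-2}\|G\|_2^2)$. The derivative of the weight gives $O(N^{-2}\|G\|_2\|G(z)\|_2)$. The derivative of $\psi$ comes with a factor $O(N^{-3}\|G\|_2^2/y)$. On the support of $\psi$ we have $\|G\|_2^2=N\im\tau(g)/y\le CN/y$, and $\|G(z)\|_2\le(y/\eta)\|G\|_2$. Therefore
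\begin{equation}\label{stein}
|\E_z[F\psi]|\le\frac C{N\eta}\E_z|\psi|+\frac C{(Ny)^2}\E_z|\nabla\psi|.
\end{equation}

Fix $\delta_0<1/3$ so small that $|F|\ge c|X|$ for $|X|\le3\delta_0$. For $\delta\le\delta_0$, take a smooth function $0\le\varphi\le1$ equal to $1$ on $\delta\le|X|\le2\delta$, supported in $\delta/2\le|X|\le3\delta$, with $|\nabla\varphi|\le C/\delta$. Apply (\ref{stein}) to each coordinate $F_\mu$ with $\psi=\varphi^k\overline{F_\mu}/|F|^2$, and sum. This gives
\[
\E_z\varphi^k\le\frac C{\delta N\eta}\E_z\varphi^k+\frac{Ck}{(\delta Ny)^2}\E_z\varphi^{k-1}.
\]
If $\delta N\eta\ge2C$, we absorb the first term, iterate, and optimize in $k$ to get
\begin{equation}\label{ann}
\PP_z(\delta\le|X(y)|\le2\delta)\le Ce^{-c(\delta Ny)^2}.
\end{equation}

Now $X(y)\to0$ as $y\to\infty$, $|\partial_yg|\le C\im\tau(g)/y$ and $|\partial_yM|\le C/y$. So if $|X(y)|>\delta_0$, then $\delta_0\le|X(y_j)|\le2\delta_0$ at one of the points $y_j=(1+c)^jy$, $j\ge0$, provided $c$ is small. Summing (\ref{ann}) over $j$, we obtain
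\begin{equation}\label{out}
\PP_z(|X(y)|>\delta_0)\le Ce^{-c(Ny)^2}.
\end{equation}
Finally, $y\im\tau(g(E+iy))$ increases with $y$, so $|g(z)|\le C(y/\eta)|g(E+iy)|$. For large $\delta$, the event $|X(\eta)|\ge\delta$ thus implies $|X(c\delta\eta)|>\delta_0$. Using (\ref{out}) for $\delta\ge\delta_0$, and adding a dyadic sum of (\ref{ann}) for smaller $\delta$, we find that $\PP_z(|X(\eta)|>\delta)\le Ce^{-c(\delta N\eta)^2}$ for all $\delta\ge2C/(N\eta)$.
\end{proof}

We shall work with the normalized function
\begin{equation}\label{u}
u(\zeta)=u_H(\zeta)=\frac1\cZ\,Z\Big(\frac\zeta{\Tr J}\Big)\exp\Big(s\,\frac{\Tr R}{\Tr J}\re\zeta\Big).
\end{equation}
Theorem \ref{T1} states that $u(0)\to C(s)$. Multiplying $H$ by a positive number does not change $u$. Until the end of Section 4 we use this freedom to assume that
\[
\tau(J)=1.
\]

\begin{lemma}\label{L2}
Fix $\ep>0$. For real $\theta$ with $|\theta|\le\ln N$,
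\[
|\ln u(\theta+i\ep)-\ln u(i)|\le C(1+|\theta|),\qquad|\ln u(i)|\le C\ln N.
\]
Moreover, for $z=(\theta+i\ep)/N$, every event $\mathcal O$ satisfies $\PP_z(\mathcal O)\le N^C\PP(\mathcal O)^{1/2}$.
\end{lemma}

\begin{proof}
We may take $K_0\ge\max(1,\ep)$. By Lemma \ref{L1}, the gradient of $\ln Z(z)-sN\re\ell(z)$ is $O(1/\eta)$ for $\eta\ge K_0/N$. At $z=iN$ this function is $O(1)$. Integration gives the two bounds with $\ep$ and $i$ replaced by $K_0$ and $iK_0$. Next, with $z_0=(\theta+iK_0)/N$,
\[
0\le\ln\frac{|\det(H-z_0)|}{|\det(H-z)|}\le K_0\ln(K_0/\ep)\,\im\tau(g(z_0)).
\]
By Jensen's inequality under $\PP_{z_0}$ and Lemma \ref{L1}, $c\le Z(z)/Z(z_0)\le1$. This proves the bounds. The last claim follows from them, applied with $s$ and $2s$, and the Cauchy--Schwarz inequality.
\end{proof}

We write $\xi\prec a$ if, for every $\gamma>0$, the probability $\PP(|\xi|>N^\gamma a)$ decays faster than any power of $N$. The same notation is used for deterministic $\xi$.

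\section{Differential identity}

In this section $N$ and $z$, $\im z>0$, are fixed. Take finitely many {\it colours} $a$, each with a spectral parameter $z_a\in\{z,\bar z\}$ and a multiplicity $k_a$. At first the $k_a$ are positive integers. Split $\{1,\dots,k\}$, $k=\sum k_a$, into groups of sizes $k_a$. Let $e_a$ be the corresponding diagonal projections, and $\bz=\sum z_ae_a$.

For a polynomial $f$ in $x=(x_1,\dots,x_k)$, $x_i\in\C^N$, define $\{f\}$ by Wick's rule with the pairing $\{x_ix_j^T\}=\delta_{ij}G(z_a)$, where $a$ is the colour of $i$. Put
\[
w=\exp\Big(-\tfrac12\sum_ak_a\Tr\ln(H-z_a)\Big).
\]
The usual rules for Gaussian moments are algebraic consequences of Wick's rule. For a polynomial vector field $\mathbf v$, and for the derivative with respect to $H$ in a symmetric direction $X$, they read
\begin{equation}\label{wick}
\{x^T(H-\bz)\mathbf v\}=\{\nabla_x\cdot\mathbf v\},\qquad
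\partial_X\big(w\{f\}\big)=-\tfrac12w\{f\,x^TXx\}.
\end{equation}
Here $H$ and $X$ act on each $x_i$, and $\bz$ acts on the index $i$.

Let $\cA_k=\cA_\C\otimes\C^{k\times k}$, with the trace $\TT=\tau\otimes\tr$. The maps $\tau$ and $\cS$ act on its first factor. The {\it overlap}
\[
Q=\big(\cE(x_ix_j^T)\big)_{i,j=1}^k\in\cA_k
\]
is symmetric, and $x^TYx=N\TT(YQ)$ for $Y\in\cA_k$. The {\it components} of $Y\in\cA_k$ are the $k\times k$ matrices $Y^B=\tau(B^TY)$, $B\in\cA$. In particular, $Q^B_{ij}=x_i^TBx_j/N$.

A {\it matrix polynomial} is a noncommutative polynomial in the components of $Q$ and the $e_a$. A {\it trace polynomial} is a polynomial in traces of matrix polynomials. If $P$ is a trace polynomial, $\{P\}$ is a linear combination of products of {\it cycles}
\begin{equation}\label{cycle}
N^{-l}\Tr(G_1B_1\cdots G_lB_l),\qquad G_i\in\{G(z),G(\bar z)\}.
\end{equation}
Each factor $Q^B$ supplies one matrix $B$ or $B^T$. Each closed loop of replica indices supplies a factor $k_a$, so the coefficients are polynomials in the $k_a$. We use them to define $\{P\}$ for all real $k_a$. The same applies to expressions with uncontracted indices in $\C^N$.

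Let $Y$ be a finite sum of terms $P\cdot B\otimes F$, where $B\in\cA_\C$, $F$ is a matrix polynomial and $P$ is a trace polynomial. Writing $\Sp$ for the trace of a linear operator, set
\begin{equation}\label{div}
\dv Y=\Sp\big(\cA_k\ni X\mapsto dY[XQ+QX^T]\big).
\end{equation}
On $\C^{k\times k}$, the maps sending $X$ to $F_1XF_2$, $F_1X^TF_2$, $F_1\tr(F_2X)$ have traces $\tr F_1\tr F_2$, $\tr(F_1F_2^T)$, $\tr(F_1F_2)$. Hence $\dv Y$ is a trace polynomial whose form does not depend on the $k_a$. The variation of $Q$ along the vector field $Xx$ is $XQ+QX^T$, so $\nabla_x\cdot(Yx)=N\TT(Y)+\dv Y$. The first rule in (\ref{wick}) becomes
\begin{equation}\label{w1}
N\{\TT(YQ(A-\bz))\}+\Tr(W\{\Xi\})=\{N\TT(Y)+\dv Y\},\qquad\Xi=\sum_i(Yx)_ix_i^T.
\end{equation}
Let $\widetilde W$ be an independent copy of $W$. By (\ref{cov2}), the mean of $(x^T\widetilde WYx)(x^T\widetilde Wx)$ is $2N\TT(YQ\cS[Q])$. So the second rule gives
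\begin{equation}\label{w2}
\E_{\widetilde W}\Tr\big(\widetilde W\,\partial_{\widetilde W}(w\{\Xi\})\big)=-Nw\{\TT(YQ\cS[Q])\}.
\end{equation}

For fixed $H$, the relation (\ref{w1}) is polynomial in the $k_a$. After division by $w$, so are (\ref{w2}) and the second rule in (\ref{wick}) for trace polynomials $f$. These relations therefore hold for all real $k_a$. From now on the multiplicities attached to $z$ add up to $-s$, and so do those attached to $\bar z$. Then $w=|\det(H-z)|^s$ and $\tr1=-2s$. Write
\[
\langle P\rangle=\E_z\{P\},\qquad D=Q(A-\cS[Q])-1.
\]
Multiply (\ref{w1}) by $w$, take the expectation, and integrate by parts in $W$ using (\ref{w2}). This gives (\ref{ward}) below.

Next, let $A$ and $\cS$ be $C^1$ functions of $t$, with $\tau$ fixed, and denote $t$-derivatives by dots. The Gaussian interpolation formula and two applications of the second rule in (\ref{wick}) give $\partial_t\ln Z=-\frac N2\langle\dot\cL\rangle$, where
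\[
\dot\cL=\TT\big(\dot AQ-\tfrac12Q\dot\cS[Q]\big).
\]
We have proved

\begin{proposition}
For every $Y$ as above,
\begin{gather}
N\langle\TT(YD)\rangle=\langle N\TT(YQ\bz)+\dv Y\rangle,\label{ward}\\
\partial_t\ln Z(z)=\langle N\TT(YQ\bz)+\dv Y\rangle-\tfrac N2\langle\dot\cL+2\TT(YD)\rangle.\label{id}
\end{gather}
\end{proposition}

\section{Asymptotic analysis of the identity}

We shall choose $Y$ so that the last term in (\ref{id}) is explicit up to a small error. All polynomials below have fixed degree and bounded coefficients.

\subsection{The saddle manifold}

Decompose the overlap as
\[
Q=R+J\otimes\Lambda+Q^\circ,\qquad\Lambda=\tau(Q-R),
\]
and put $\Omega=\Lambda^2+1$. The saddle manifold is given by $Q^\circ=0$, $\Omega=0$. In the algebra of matrix polynomials, consider three two-sided ideals: $\cI$, generated by the components of $Q^\circ$; $\cJ$, generated by these and $\Omega$; and $\cD$, generated by the components of $D$.

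\begin{lemma}\label{L3}
$\cJ=\cI+\cD=\cD+\cJ^2$.
\end{lemma}

\begin{proof}
Modulo $\cI$, $D$ is a quadratic polynomial in $\Lambda$ with coefficients in $\cA$. By (\ref{dyson}) it vanishes at $\Lambda=\pm i$. Hence $D\equiv-J\cS[J]\otimes\Omega$. As $\tau(J\cS[J])>0$, the first equality follows.

Now compute modulo $\cJ^2$. The element $\Lambda'=\Lambda(1+\Omega/2)$ has square $-1$, so $\pi_\pm=(1\mp i\Lambda')/2$ are complementary idempotents. With $M_+=M$ and $M_-=\overline M$, put
\begin{equation}\label{Q0}
Q_0=M_+\otimes\pi_++M_-\otimes\pi_-,\qquad X=Q-Q_0=Q^\circ-\tfrac12J\otimes\Lambda\Omega.
\end{equation}
Then $Q_0^{-1}=A-\cS[Q_0]$, and
\begin{equation}\label{Dlin}
D=XQ_0^{-1}-Q_0\cS[X].
\end{equation}
For $a,b\in\{+,-\}$ and $X_{ab}=\pi_aX\pi_b$, this yields
\[
\pi_aDQ_0\pi_b=X_{ab}-M_a\cS[X_{ab}]M_b.
\]
If $a=b$, we solve for $X_{ab}$ by inverting $\cB$ or its conjugate. If $a\ne b$, then $\tau(X_{ab})=0$, since $\tau(X)=-\Lambda\Omega/2$ commutes with $\pi_\pm$. We can again solve for $X_{ab}$, because $\cB_*$ is injective on $\ker\tau$. Thus the components of $X$ lie in $\cD+\cJ^2$. So do $\Omega=2\Lambda\tau(X)$ and the components of $Q^\circ=X-J\otimes\tau(X)$.
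\end{proof}

A trace polynomial has {\it order} $j$ if it is a linear combination of products $\prod\tr F_i$ with $F_i\in\cJ^{j_i}$ and $\sum j_i\ge j$. The {\it $\cI$-order} is defined in the same way with $\cI$ in place of $\cJ$. Both notions extend to $Y$. The ideal $\cJ$ is invariant under transposition, and the derivative in (\ref{div}) acts on one factor at a time. Hence $\dv$ lowers the order by at most one.

\begin{lemma}\label{L4}
Let $|z|\le N^{-1/2}$ and $0<\gamma\le1/2$. Suppose that $\langle P\rangle\prec N^{-\gamma j}$ for all $j\ge0$ and all $P$ of $\cI$-order $j$. Then $\langle P\rangle\prec N^{-j/2}$ for all $P$ of order $j$.
\end{lemma}

\begin{proof}
Call $P$ reducible if $P=\TT(YD)$ with $Y$ of order $j-1$. By (\ref{ward}), in that case
\begin{equation}\label{red}
\langle P\rangle=z\langle P_1\rangle+\bar z\langle P_2\rangle+N^{-1}\langle P_3\rangle,
\end{equation}
where $P_1,P_2$ have order $j-1$ and $P_3$ has order $\max(j-2,0)$.

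Since $\cJ=\cI+\cD$, any $P$ of order $j$ is the sum of a reducible polynomial and one of $\cI$-order $j$. By induction on $j$, (\ref{red}) gives $\langle P\rangle\prec N^{-\gamma j}$.

By repeated use of $\cJ=\cD+\cJ^2$, any $P$ of order $j\ge1$ is also the sum of a reducible polynomial and one of order at least $j/(2\gamma)$. The latter contributes $\prec N^{-j/2}$ by what we have just shown. A second induction with (\ref{red}) completes the proof.
\end{proof}

\subsection{Estimates on the scale $1/N$}

\begin{lemma}\label{L5}
Fix $\ep>0$, and let $z=(\theta+i\ep)/N$, $|\theta|\le\ln N$. Then $\langle P\rangle\prec N^{-j/2}$ for all $P$ of order $j$.
\end{lemma}

\begin{proof}
Call $B\in\cA$ neutral if $\tau(BJ)=0$. The components of $Q^\circ$ are the matrices $Q^B-\tau(BR)$ with $B$ neutral. In the Wick expansion, such a factor either enters a cycle (\ref{cycle}) of length $l\ge2$ or is paired with itself. In the second case it combines with the constant to give $\tau(B(g(z)-M))$ or its conjugate. We shall apply Lemma \ref{L4} twice.

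First take $s=0$ and the spectral parameter $z_1=iN^{-9/10}$, and write $G=G(z_1)$. By Lemma \ref{L1}, $|g(z_1)-M|\prec N^{-1/10}$. A cycle of length $l\ge2$ is bounded by
\[
CN^{-l}\|G\|_2^2\|G\|^{l-2}\prec N^{-(l-1)/10}\le N^{-l/20}.
\]
All cycles are deterministically bounded by powers of $N$, so these bounds pass to expectations. Thus Lemma \ref{L4} applies with $\gamma=1/20$, for any system of colours.

Let $B$ be neutral. Take four colours of multiplicity one with the parameters $z_1,z_1,\bar z_1,\bar z_1$. The polynomial
\[
P=\tr(e_1Q^Be_2Q^Ie_3Q^{B^T}e_4Q^I)
\]
has order two, because $e_1e_2=e_3e_4=0$. It admits a single pairing, and $\{P\}=N^{-4}\|GBG\|_2^2$. Multiply $r$ copies of $P$ built on disjoint colours. Add two colours with parameters $z_1,\bar z_1$ and multiplicity $-2r$ each; this makes $s=0$ and does not affect the Wick expansion. Lemma \ref{L4} gives $\E(N^{-4}\|GBG\|_2^2)^r\prec N^{-r}$ for every $r$, that is, $\|GBG\|_2\prec N^{3/2}$. If $\Pi$ is the spectral projection of $H$ for the interval $[-N^{-9/10},N^{-9/10}]$, it follows that
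\begin{equation}\label{eth}
\|\Pi B\Pi\|\prec N^{-3/10}.
\end{equation}

Now return to $z$, and put $F=|G(z)|/N$, where $|G|=(G^*G)^{1/2}$. By Lemma \ref{L1} with $s=0$, the number of eigenvalues in $[-y,y]$ is $\prec Ny$ for $y\ge1/N$. A dyadic sum gives $\Tr F\prec1$. Also $\|F\|\le1/\ep$ and $\|F(1-\Pi)\|\le2N^{-1/10}$. Hence $\widehat B=F^{1/2}BF^{1/2}$ has trace norm $\prec1$ for every $B\in\cA$. For neutral $B$, (\ref{eth}) gives
\[
\|\widehat B\|\prec N^{-1/20},\qquad\|\widehat B\|_2\prec N^{-1/40}.
\]
A cycle of length $l\ge2$ is the trace of a product of the $\widehat B_i$ and unitary matrices, so it is at most $\prod\|\widehat B_i\|_2$. A cycle of length one is $\prec1$. For neutral $B$ and $z_2=iN^{-39/40}$, the resolvent identity gives
\[
|\tau(B(G(z)-G(z_2)))|\le|z-z_2|\,\|\widehat B\|\Tr|G(z_2)|\prec N^{-1/40},
\]
while $|g(z_2)-M|\prec N^{-1/40}$ by Lemma \ref{L1}. Therefore $\{P\}\prec N^{-j/40}$ for $P$ of $\cI$-order $j$. By Lemma \ref{L2}, the exceptional events are negligible under $\PP_z$ as well. So Lemma \ref{L4} applies with $\gamma=1/40$.
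\end{proof}

\subsection{The choice of $Y$}

Consider a $C^1$ path of admissible data, with $\tau$ fixed and with bounded derivatives. Assume that
\begin{equation}\label{ids}
\im\dot\ell=0.
\end{equation}
This condition says that the $\rho$-measure of the negative half-line stays constant. We construct $Y$ as in Moser's deformation argument \cite{Mo}.

\begin{lemma}\label{L6}
There is a polynomial $Y$ in the components of $Q$, with coefficients in $\cA_\C$, such that $\dot\cL+2\TT(YD)-\dot\ell\tr1$ has order three and
\begin{equation}\label{YQ}
YQ\equiv\tfrac12(\dot R+\dot J\otimes\Lambda)\pmod\cJ.
\end{equation}
\end{lemma}

\begin{proof}
The polynomial $Y_0=\frac12(\dot R+\dot J\otimes\Lambda)(A-\cS[Q])$ satisfies (\ref{YQ}). We use the notation (\ref{Q0}) and put $\dot Q_0=\dot M_+\otimes\pi_++\dot M_-\otimes\pi_-$. By (\ref{Dlin}), up to terms of order two,
\[
\dot\cL+2\TT(Y_0D)=\dot\cL(Q_0)+\TT\Big(X\big(\dot A-\dot\cS[Q_0]-\cS[\dot Q_0]+Q_0^{-1}\dot Q_0Q_0^{-1}\big)\Big).
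\]
The inner bracket vanishes by the $t$-derivative of (\ref{dyson}). The number $\ell$ is the value of $B\mapsto\tau(AB-\frac12B\cS[B]-1)-N^{-1}\ln\det B$ at its critical point $M$. Hence $\dot\ell=\tau(\dot AM-\frac12M\dot\cS[M])$, and $\dot\cL(Q_0)=\dot\ell\tr1$ by (\ref{ids}).

Thus $\dot\cL+2\TT(Y_0D)-\dot\ell\tr1=\tr F$ with $F\in\cJ^2$. By Lemma \ref{L3}, $\cJ^2=\cJ\cD+\cJ^3$. Up to order three, therefore, $\tr F=-2\TT(Y_1D)$ with $Y_1\in\cA_\C\otimes\cJ$. Take $Y=Y_0+Y_1$.
\end{proof}

\subsection{Calculation of $\dv Y$}

Modulo $\cJ$, a polynomial in the components of $Q$ is a linear combination of $1$ and $\Lambda$. So, up to order one, $\dv Y$ is a polynomial in $\tr1$ and $\tr\Lambda$. It is determined by its values at the numerical matrices
\[
Q_0=M\otimes(I_p\oplus0)+\overline M\otimes(0\oplus I_q),\qquad p,q=1,2,\dots,
\]
for which $\tr1=p+q$ and $\tr\Lambda=i(p-q)$. On the space of symmetric elements of $\cA_{p+q}$, near $Q_0$, define
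\[
\cL(Q)=\TT\big(AQ-\tfrac12Q\cS[Q]\big)-N^{-1}\ln\det Q,\qquad V(Q)=YQ+QY^T.
\]
Then $d\cL[V]=2\TT(YD)$, $d\cL(Q_0)=0$ and $V(Q_0)=\dot Q_0$. On the same space let $\mathcal C[X]=Q_0XQ_0$ and $L_Y[X]=YX+XY^T$. By cyclicity of $\Sp$ in (\ref{div}),
\[
\dv Y=\Sp dV-\Sp L_Y.
\]
At $Q_0$ we have $\dot{\mathcal C}=L_Y\mathcal C+\mathcal CL_{Y^T}$, and $L_{Y^T}$ is the transpose of $L_Y$. Hence $\Sp L_Y=\frac12\partial_t\ln\det\mathcal C$.

The Hessian of $\cL$ at $Q_0$ is the symmetric bilinear form $\cH(X,X')=\TT(X(\mathcal C^{-1}-\cS)[X'])$. By Lemma \ref{L6}, $\dot\cL+d\cL[V]$ is constant up to $O(|Q-Q_0|^3)$. Differentiating twice at $Q_0$, we obtain
\begin{equation}\label{hess}
\dot\cH(X,X')+\cH(dV[X],X')+\cH(X,dV[X'])=0,
\end{equation}
where $\dot\cH$ is the total derivative along $Q_0(t)$.

The kernel of $\cH$ consists of the elements $J\otimes\Gamma$, with $\Gamma$ symmetric and off-diagonal for the splitting $\C^p\oplus\C^q$. A complement independent of $t$ is the space $\mathcal V$ of those $X$ for which $\tau(X)$ is block diagonal. The kernel is tangent to the saddle manifold, where $V=\dot R+\dot J\otimes\Lambda$ by (\ref{YQ}). So $dV[J\otimes\Gamma]=\dot J\otimes\Gamma$, which lies in $\mathcal V$ because $\tau(\dot J)=0$. Thus the kernel contributes nothing to $\Sp dV$. Restricting (\ref{hess}) to $\mathcal V$, where $\cH$ is nondegenerate, we get $\Sp dV=-\frac12\partial_t\ln\det\cH|_{\mathcal V}$. Consequently,
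\[
\dv Y(Q_0)=-\tfrac12\,\partial_t\ln\big(\det\mathcal C\,\det\cH|_{\mathcal V}\big).
\]

Up to a constant, this product factors over the entries $X_{ij}$, $i\le j$. An entry with $i=j\le p$ gives $\det\cB_{\rm s}$, and one with $i<j\le p$ gives $\det\cB=\det\cB_{\rm s}\det\cB_{\rm a}$. Entries with $i>p$ give the conjugates. Each of the $pq$ remaining entries gives
\[
\Upsilon=\det(X\mapsto MX\overline M)\,\det\cH_*|_{\ker\tau},
\]
where $\cH_*$ is the symmetric form $\tau(X^T(M^{-1}X'\overline M^{-1}-\cS[X']))$ on $\cA_\C$. To find $\Upsilon$, replace $\cS$ in this form by $(1-\delta)\cS$. Compute its determinant in the basis formed by $J$ and an orthonormal basis of $\ker\tau$; this basis has unit volume. Since $J\in\ker\cH_*$,
\[
\det\big(\cB_*+\delta(1-\cB_*)\big)=\delta\,\tau(J\cS[J])\,\Upsilon+O(\delta^2).
\]
Hence $\Upsilon=\pm\det'\cB_*/\tau(J\cS[J])$. With $\alpha_{\rm s}=\ln\det\cB_{\rm s}$ and $\alpha_{\rm a}=\ln\det\cB_{\rm a}$ continuous in $t$, we conclude that $\dv Y(Q_0)=\partial_t\Psi(p,q)$, where
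\begin{multline*}
\Psi(p,q)=-\tfrac14\big(p(p+1)\alpha_{\rm s}+p(p-1)\alpha_{\rm a}+q(q+1)\bar\alpha_{\rm s}+q(q-1)\bar\alpha_{\rm a}\big)\\
+\frac{pq}2\ln\frac{\Tr(J\cS[J])}{\det'\cB_*}.
\end{multline*}
The values $\tr1=-2s$, $\tr\Lambda=2\xi$ correspond to $p=-s-i\xi$, $q=-s+i\xi$. Comparison with (\ref{cZ}) gives
\begin{equation}\label{Psi}
\Psi=\ln\cZ-sN\re\ell+b\,\xi+\frac v2\,\xi^2,\qquad
v=\ln\frac{\Tr(J\cS[J])\,|\det\cB|}{\det'\cB_*},
\end{equation}
where $b=(s-\frac12)\im\alpha_{\rm s}+(s+\frac12)\im\alpha_{\rm a}$.

We now insert $Y$ into (\ref{id}), with two colours and $z=(\theta+i\ep)/N$. By Lemmas \ref{L5} and \ref{L6}, the last term is $sN\dot\ell+O(N^{-1/3})$. By (\ref{YQ}) and Lemma \ref{L5},
\[
\langle N\TT(YQ\bz)\rangle=-s\theta\,\tau(\dot R)+O(N^{-1/3}).
\]
The second rule in (\ref{wick}) with $X=-I/N$ gives $\partial_\theta u=\frac12\langle\tr\Lambda\rangle u$ and $\partial_\theta^2u=\frac14\langle(\tr\Lambda)^2\rangle u$. Together with (\ref{Psi}) and (\ref{u}), this proves

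\begin{proposition}
Along a path satisfying (\ref{ids}), for fixed $\ep>0$ and $|\theta|\le\ln N$, the function $u=u_t(\theta+i\ep)$ obeys
\begin{equation}\label{heat}
\partial_tu=\tfrac12\dot v\,\partial_\theta^2u+\dot b\,\partial_\theta u+O(N^{-1/3})\,u.
\end{equation}
\end{proposition}

The quantities $u$, $v$, $b$, $\im\ell$ do not change when $H$ is multiplied by a positive number. So the normalization $\tau(J)=1$ is no longer needed.

\section{Proof of Theorem \ref{T1}}

\subsection{Limits of $u$}

Consider a sequence of matrices with admissible data in a compact set. Call $f\not\equiv0$ a {\it profile} of it if, along a subsequence, $u/\kappa_N\to f$ locally uniformly in $\im\zeta>0$ for some $\kappa_N>0$.

The function $u$ is the squared $L^2(\PP)$-norm of a holomorphic function of $\zeta$, namely $\det(H-\zeta/\Tr J)^{s/2}$ times an exponential. It increases with $\im\zeta$. By Lemma \ref{L2} and Cauchy's estimates, every subsequence has a profile. Each profile is positive, has at most exponential growth on horizontal lines, and has a subharmonic logarithm.

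A profile also determines the limit at $\zeta=0$. Let $\lambda_j$ be the eigenvalues of $H$, and $y_j=\eta^2/(\lambda_j^2+\eta^2)$. Then
\[
1-\prod(1-y_j)^{s/2}\le\max(1,s/2)\sum y_j\le C\Big(\prod(1+3y_j)^{s/2}-1\Big).
\]
Multiplying by $|\det(H-i\eta)|^s$ and averaging, we get
\[
0\le u(i\ep)-u(0)\le C\big(u(2i\ep)-u(i\ep)\big).
\]
As $f(i\ep)$ is monotone in $\ep$, it follows that
\begin{equation}\label{zero}
u(0)/\kappa_N\to\lim_{\ep\downarrow0}f(i\ep).
\end{equation}

Let $\phi_v$ be the centered Gaussian density of variance $v$, and let $*$ denote convolution in $\re\zeta$. Convolution with $\phi_v$ is injective on continuous functions of exponential growth, by uniqueness for the Laplace transform.

\begin{lemma}\label{L7}
For each $N$, take a piecewise $C^1$ path $H_t$, $0\le t\le1$, satisfying (\ref{ids}), with admissible data in a fixed compact set and with uniformly bounded derivatives. Suppose that $v_1-v_0\to v_*>0$, $b_1-b_0\to b_*$, and that $u_0/\kappa_N$ tends to a profile $f_0$. Then $u_1(\zeta)/\kappa_N\to(f_0*\phi_{v_*})(\zeta+b_*)$ locally uniformly.
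\end{lemma}

\begin{proof}
Fix $\ep>0$, $a\in\R$ and a large constant $\Sigma$. Put
\[
I(t)=\int_{|\theta|\le\ln N}u_t(\theta+i\ep)\,\phi_{\Sigma-v_t+v_0}(\theta-a+b_t-b_0)\,d\theta.
\]
The Gaussian factor solves the equation adjoint to (\ref{heat}). Integrate by parts. By Lemma \ref{L2} and the trivial bound $|\partial_\theta u|\le CNu$, the boundary terms are at most $N^Ce^{-c\ln^2N}$, while $I(t)\ge N^{-C}$. Hence $\dot I=O(N^{-1/3})I$, and $I(1)/I(0)\to1$.

By Lemma \ref{L2} again, $u_1(i)/\kappa_N$ stays between two positive constants. By dominated convergence, every subsequential limit $f_1$ of $u_1/\kappa_N$ satisfies $(f_1*\phi_{\Sigma-v_*})(\zeta-b_*)=(f_0*\phi_\Sigma)(\zeta)$. Injectivity identifies $f_1$.
\end{proof}

\subsection{A path to the GOE}

Let $H$ be as in Theorem \ref{T1}. If $B\in\cA$ is invertible, $B^THB$ has the data $B^TAB$ and $X\mapsto B^T\cS[BXB^T]B$, with the solution $B^{-1}M(B^T)^{-1}$. Both $\E|\det H|^s$ and $\cZ$ get multiplied by $|\det B|^{2s}$, and regularity is preserved. Choose
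\[
B=J^{1/2}\big(1+(J^{-1/2}RJ^{-1/2})^2\big)^{1/4}.
\]
The new solution is unitary; this is the balanced polar decomposition of \cite{AEK}. We may thus assume that $M=e^{i\Theta}$, where $\Theta=\Theta^T\in\cA$ has spectrum in $(0,\pi)$. At $z=0$, equation (\ref{dyson}) now means that
\begin{equation}\label{bal}
\cS[\sin\Theta]=\sin\Theta,\qquad A=\cos\Theta+\cS[\cos\Theta],
\end{equation}
and we have $\im\ell=-\tau(h(\Theta))$ with $h(x)=x-\sin x\cos x$. In the following deformations $A$ is always defined by (\ref{bal}).

{\it Changing the covariance.} Let $\cS_\Theta$ be the orthogonal projection of $\cA$ onto the line spanned by $J=\sin\Theta$. It is the covariance operator of $\tau(J^2)^{-1/2}J^{1/2}X_NJ^{1/2}$, where $X_N$ is a GOE matrix. Keep $\Theta$ fixed and put $\cS_t=(1-t)\cS+t\cS_\Theta$, $0\le t\le1$.

The operator $\cS$ preserves positivity and fixes $J>0$, so its powers are bounded. Being self-adjoint, it is a contraction. For $t>0$, the equation $X=M\cS_t[X]M^{\pm1}$ implies $|\cS_t[X]|=|X|$ and so forces $X\in\C J$. Since $MJM\ne J$, the data are regular by (R).

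{\it Adding deterministic blocks.} Fix $\varrho\ge3$ and integers $N'$ with $N'/N\to\varrho$. Replace each matrix on the above path by its direct sum with $I_{n_+}\oplus(-I_{n_-})$, where $n_++n_-=N'-N$, and replace $\cA$ by $\cA\oplus\R\oplus\R$. On the new blocks $\Theta$ equals $0$ and $\pi$. The data stay admissible, $\cZ$ and $v$ are unchanged, and $u$ changes by a factor $1+o(1)$ locally uniformly. Choose $n_\pm$ so that, for the enlarged $\Theta$,
\[
\theta_N:=\Tr h(\Theta)-\pi N'/2=O(1).
\]
Then $n_\pm/N$ have positive limits.

{\it Changing $\Theta$.} Continue with the covariance $\cS_{\Theta_t}$, where
\[
h(\Theta_t)=(1-t^3)h(\Theta)+t^3\tau(h(\Theta)),\qquad0\le t\le1.
\]
Near $0$ and $\pi$ the function $h$ behaves like a cube, so $\Theta_t$ is smooth up to $t=0$. For $t>0$ the data are regular by the argument given above. Condition (\ref{ids}) holds on the whole path.

At the end, $\Theta_1=\vartheta$ is a scalar with $h(\vartheta)=\pi/2+\theta_N/N'$, and the matrix is
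\[
X_{N'}+2\cos\vartheta=X_{N'}-(\theta_N+o(1))/N'.
\]
The paths converge as $N\to\infty$. The limits $v_*$ and $b_*$ depend only on $s$, $\varrho$ and the limiting data of $H$. The final value of $v$ is $\ln(2N')+o(1)$. Hence $v_*>0$ for large $\varrho$, and $v_*=\ln\varrho$ if $H=X_N$.

Pass to a subsequence on which $\theta_N\to\theta_*$ and $u_H/\kappa_N$ tends to a profile $f_0$. If $v_*>0$, Lemma \ref{L7} gives
\begin{equation}\label{cmp}
u_{X_{N'}}(\zeta+\theta_*)/\kappa_N\to(f_0*\phi_{v_*})(\zeta+b_*).
\end{equation}

\subsection{The constant}

Let $f$ be any profile of a sequence of GOE matrices $X_{N'}$. We claim that $f$ does not depend on $\re\zeta$. Apply (\ref{cmp}) to $H=X_N$ with $N=\lfloor N'/\varrho\rfloor$. Replacing $(n_+,n_-)$ by $(n_+-1,n_-+1)$ adds $\pi$ to $\theta_*$ and leaves the right-hand side unchanged. So $f$ has period $\pi$. Furthermore, $f$ is the convolution of a positive function with $\phi_{\ln\varrho}$. Hence $\ln f(\theta+i\ep)+\theta^2/(2\ln\varrho)$ is the logarithm of a Laplace transform, and is convex in $\theta$. As $\varrho$ is arbitrary, $\ln f$ is convex in $\theta$. A periodic convex function is constant, which proves the claim.

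It follows that the subharmonic function $\ln f$ is a convex function of $\im\zeta$. In particular, $\lim_{\ep\downarrow0}f(i\ep)>0$.

Now apply (\ref{cmp}) to the given $H$, with $\varrho$ large and $N'$ odd. The limit $f$ of the left-hand side does not depend on $\re\zeta$. By injectivity of the convolution, $f_0=f$. Then (\ref{zero}) yields
\begin{equation}\label{ratio}
u_H(0)/u_{X_{N'}}(0)\to1.
\end{equation}
Every subsequence contains one on which this holds, so (\ref{ratio}) holds along the full sequence.

For $N=2n+1$, the variable $N^{N/2}|\det X_N|$ is distributed as $\sqrt2\,\chi_1\chi_3^2\chi_5^2\cdots\chi_{2n+1}^2$, where the $\chi_j$ are independent chi variables with $j$ degrees of freedom \cite{DL,BL}. Therefore
\[
\E|\det X_N|^s=\frac{2^{s(n+1)}}{N^{sN/2}}\,\frac{\Gamma(\frac{s+1}2)}{\sqrt\pi}\prod_{j=1}^n\frac{\Gamma(j+\frac12+s)}{\Gamma(j+\frac12)}.
\]
We write the product in terms of $G_{\rm B}$ and use $G_{\rm B}(3/2)=\sqrt\pi\,G_{\rm B}(1/2)$ and
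\[
\frac{G_{\rm B}(1+x+s)}{G_{\rm B}(1+x)}\sim(2\pi)^{s/2}(x/e)^{sx}x^{s^2/2},\qquad x=N/2\to\infty.
\]
The result is
\[
\E|\det X_N|^s\sim C(s)\,(N/2)^{s^2/2}\,2^{s/2}e^{-sN/2}.
\]
For the GOE, $M=i$, $\det\cB=\det\cB_{\rm s}=2$, $\det'\cB_*=1$ and $\re\ell=-1/2$. So the right-hand side is $C(s)\cZ$. In view of (\ref{ratio}), Theorem \ref{T1} is proved. \qed

\section{Proofs of Theorems \ref{T2} and \ref{T3}}

In both problems $s=1$, the mean of $H=H_x$ is an affine function of a finite-dimensional parameter $x$, and $\E|\det H_x|$ is integrated against a Gaussian weight in $x$. For arbitrary data we understand $\re\ell$ as the decreasing limit of $\re\ell(i\eta)$, $\eta\downarrow0$; see (\ref{pot}).

For fixed $\eta>0$, the proof of Lemma \ref{L1} needs no admissibility. As in Lemma \ref{L2}, it gives
\[
\E|\det H_x|\le Z(i\eta)\le N^Ce^{N\re\ell(i\eta)}
\]
uniformly on compact sets of data, and $\re\ell(i\eta)$ is continuous in the data. For large $x$ we have $\E|\det H_x|\le(C+C|x|)^N$. By compactness, the complement of any neighbourhood of the maximizers of the exponent is exponentially negligible. If the maximizers are nondegenerate and the data there are regular, we may thus apply Laplace's method with (\ref{s1}).

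To check regularity we use the theorems of Perron--Frobenius and Wielandt \cite[Section 8.4]{HJ}. They state that if $T_*$ is an irreducible nonnegative matrix with a positive fixed vector, then $1$ is a simple eigenvalue of $T_*$. Moreover, a matrix $T$ with $|T_{ij}|=(T_*)_{ij}$ has the eigenvalue $1$ only if it is conjugate to $T_*$ by a diagonal unitary matrix. In both problems $\cS$ vanishes on antisymmetric elements, so $\det\cB_{\rm a}=1$.

\subsection{Tensors}

Put $\mu_a=n_a/N$. Let $H_x=x+W$, where $W$ has blocks of sizes $n_a$, the diagonal blocks vanish, and the other entries are independent up to symmetry with variance $1/N$. By \cite[Theorem 1.1]{DH},
\[
\mathcal N_{\rm ten}=c_N\sqrt{\frac N{2\pi}}\int_\R e^{-Nx^2/2}\,\E|\det H_x|\,dx,\qquad
c_N=\frac{\pi^{d/2}(N/2)^{N/2}}{\prod_a\Gamma(\frac{n_a+1}2)}.
\]
Stirling's formula gives $c_N\sim2^{-d/2}e^{N/2}\prod\mu_a^{-n_a/2}$.

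Here $\cA=\R^d$ and $\cS[X]_a=\sum_{b\ne a}\mu_bX_b$. Set $m_a=\mu_aM_a(z)$, $r_a=|m_a|^2/\mu_a$ and $\omega=x-z-\sum m_b$. Equation (\ref{dyson}) becomes $m_a(\omega+m_a)=\mu_a$, or
\begin{equation}\label{ten}
(r_a^{-1}-1)\re m_a=\re\omega,\qquad(r_a^{-1}+1)\im m_a=\im z+\sum_b\im m_b.
\end{equation}
In particular $\sum r_a/(1+r_a)\le1$, so at most one $r_a$ exceeds $1$. If some $m_a$ tends to infinity, then $\omega\to\infty$, the other $m_b$ tend to $0$, and $x-z=\mu_a/m_a+\sum_{b\ne a}m_b\to0$. Thus the $m_a$, which are algebraic functions of $x-z$, are bounded away from $x-z=0$. They extend continuously to $z=0$ for $x\ne0$. The exponent $\Phi(x)=\re\ell-x^2/2$ is even, tends to $-\infty$ at infinity, and satisfies $\Phi'(x)=-\re\omega$ for $x\ne0$.

Let $x\ne0$ be a critical point of $\Phi$. Then $x=\sum\re m_a$, so by (\ref{ten}) some index $a_0$ has $r_{a_0}=1$ and $\re m_{a_0}\ne0$. As $d\ge3$, all other indices have $0<r_a<1$ and $m_a\in i\R_+$. With $\sigma=\sum\im m_b>0$ and $q_a=r_a/(1+r_a)$, we find
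\[
\sum q_a=1,\qquad\mu_{a_0}=x^2+\sigma^2/4,\qquad\mu_a=\sigma^2q_a(1-q_a)\quad(a\ne a_0).
\]
Hence $\nu=N\sigma^2$ solves (\ref{nu}), $a_0=1$, $4n_1>\nu$, and $x=\pm x_*$ with $x_*=(\mu_1-\sigma^2/4)^{1/2}$.

If $4n_1<\nu$, put $x_*=0$ and again $\sigma=(\nu/N)^{1/2}$. In both cases,
\[
\omega=-i\sigma,\qquad m_a=i\sigma q_a+x_*\delta_{a1}
\]
solves the equations at $x=x_*$, $z=0$, with $r_a=q_a/(1-q_a)$. The operators $1-\cB_*$ and $1-\cB$ are similar to the matrices with entries $r_a(1-\delta_{ab})$ and $m_a^2\mu_a^{-1}(1-\delta_{ab})$. Since $d\ge3$, a diagonal unitary conjugacy between them would force $m_a^2>0$. So the data are regular by (R).

Differentiating the equations, we get
\[
\frac{dx}{d\omega}=1-\sum_a\frac{m_a^2}{\mu_a+m_a^2}=
\begin{cases}\chi,&4n_1<\nu,\\ \beta-i\sigma/(4x_*),&4n_1>\nu.\end{cases}
\]
Thus $-\Phi''(x_*)=\re(d\omega/dx)$ equals $1/\chi$ in the first case and $4/\chi$ in the second. In the first case $0$ is the only possible maximizer. In the second, $\Phi$ increases on $(0,x_*)$ and decreases on $(x_*,\infty)$. Also $\Phi(0)=\limsup_{x\to0}\Phi(x)$, because (\ref{pot}) is subharmonic and a segment is not thin at any of its points \cite[Section 3.8]{Ra}. So the maximizers are $\pm x_*$. This analysis applies to the limiting $\mu_a$ as well. In both cases the Laplace factors add up to $\sqrt\chi$.

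It remains to evaluate (\ref{s1}) at $x_*$. The characteristic polynomial of $1-\cB_*$ is $\prod(\lambda+r_a)\,(1-\sum r_a/(\lambda+r_a))$. Differentiating it at $\lambda=1$, we find
\[
\det{}'\cB_*=\frac{\sum q_a(1-q_a)}{\prod(1-q_a)},\qquad\text{while}\qquad\Tr(J\cS[J])=\nu\sum q_a(1-q_a).
\]
Finally, $\sum m_a^2=1-\omega\sum m_a$ gives $\tau(M\cS[M])-x_*^2=-1-\omega x_*$. Hence
\[
e^{N\Phi(x_*)}=e^{-N/2}\prod(\mu_a/r_a)^{n_a/2}.
\]
Multiplying these factors proves Theorem \ref{T2}. \qed

\subsection{The elastic manifold}

Let $N=nL$ and $H_x=(K+\diag x)\otimes I_n+\bigoplus_{j=1}^LX^{(j)}$, where the $X^{(j)}$ are independent $n\times n$ GOE matrices. The Kac--Rice formula \cite{FLD,BBM2} states that
\[
\mathcal N_{\rm el}=(\det K)^{-n}\Big(\frac n{2\pi}\Big)^{L/2}\int_{\R^L}e^{-n|x|^2/2}\,\E|\det H_x|\,dx.
\]
Here $\cA=\R^{L\times L}\otimes I_n$, and $\cS$ takes the diagonal part. The exponent is $n\Phi(x)$ with $\Phi(x)=L\re\ell-|x|^2/2$.

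At $z=i\eta$, put $T=(M_{ij}^2)$ and $T_*=(|M_{ij}|^2)$. By (\ref{dyson}), the function $L\re\ell(i\eta)-|x|^2/2$ has gradient $(\re M_{jj}-x_j)_j$ and Hessian $-\re(1-T)^{-1}$. The imaginary part of (\ref{dyson}) shows that $T_*$ strictly decreases each entry of the positive vector $(\im M_{jj})_j$. As $T_*$ is symmetric, $\|T\|\le\|T_*\|<1$. Hence $\re(1-T)^{-1}$, which is the Hermitian part of $(1-T)^{-1}$, is at least $1/2$. Letting $\eta\downarrow0$, we see that $\Phi(x)+|x|^2/4$ is concave (concavity of $\Phi$ is also used in \cite{BBM2}). So a critical point of $\Phi$ is its unique maximizer.

Take $M=(K-iy)^{-1}$ and $x_j=\re M_{jj}$. By translation invariance and the definition of $y$, the matrix $J=y(K^2+y^2)^{-1}>0$ has diagonal entries $y$. So $M$ solves (\ref{dyson}) at $z=0$. The nonzero eigenvalues of $1-\cB$ and $1-\cB_*$ are those of $T$ and $T_*$. The matrix $T_*$ is stochastic, and it is irreducible because $K$ is. Since $T_{jj}=M_{jj}^2$ is not positive, $1$ is not an eigenvalue of $T$. Thus the data are regular and $x$ is a critical point. At this point
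\begin{gather*}
\Phi(x)=\tfrac12\ln\det(K^2+y^2)-\tfrac12Ly^2,\qquad\Tr(J\cS[J])=nLy^2,\\
\det\re(1-T)^{-1}=\frac{\det(1-\re T)}{|\det(1-T)|^2}.
\end{gather*}
Laplace's method and (\ref{s1}) now give Theorem \ref{T3}. \qed

\end{document}
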